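\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\Box$\vspace{2ex}}
\newcommand{\Com}{\mathrm{Com}}

\begin{document}

\begin{center}
{\large Orbifold Euler characteristics of symmetric products\\
from one application of Burnside's lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the Bryan--Fulman formulas for the higher orbifold
Euler characteristics of symmetric products and for the number of commuting
$m$-tuples of permutations. Burnside's lemma expresses the generating function
as a product with unknown exponents. The term of this same identity that is
linear in the Euler characteristic then determines the exponents.
\end{abstract}

\section{Introduction}

Suppose that a finite group $G$ acts on a manifold $X$, and write $\Com(G,m)$
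for the set of $m$-tuples of pairwise commuting elements of $G$. Bryan and
Fulman \cite{BF}, following a suggestion in \cite{AS}, studied the numbers
\[
\chi_m(X,G)=\frac{1}{|G|}\sum_{g\in\Com(G,m)}\chi(X^{g}),
\]
where $X^g$ consists of the points fixed by every entry of $g$. For $m=1$ this
is $\chi(X/G)$, and for $m=2$ it is the orbifold Euler characteristic of string
theory. When $S_n$ permutes the factors of $M^n$, these two cases were computed
by Macdonald \cite{Mac} and by Hirzebruch and H\"ofer \cite{HH}. Bryan and
Fulman found the formula for every $m$ (Theorem \ref{main} below) by an
induction through centralizers in wreath products, a method extended by Tamanoi
\cite{T1}.

Shorter proofs have appeared since. White \cite{W} applies the exponential
formula, converts transitive tuples into subgroups of $\mathbb Z^m$, and counts
the subgroups by Hermite normal form. Abdesselam, Brunialti, Doan and Velie
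\cite{ABDV} replace the subgroup count by an explicit bijection. For
$\chi(M)=1$, Tamanoi \cite[\S1]{T1} observes that the formula follows by
counting $\mathbb Z^{m-1}$-sets up to isomorphism, once the number of subgroups
of each index is known; see also Stanley \cite[Exercise 5.13]{St}.

The purpose of this note is to show that the transitive tuples need no separate
enumeration. We keep $\chi(M)$ as a variable $x$. Burnside's lemma gives a
product formula for $m$-tuples whose exponents count transitive
$(m-1)$-tuples. Its coefficient of $x^1$ counts transitive $m$-tuples. So the
formula supplies the recurrence for its own exponents. The proof uses no wreath
products, exponential formula, subgroups of $\mathbb Z^m$ or normal forms, and
no further argument is needed for the dependence on $\chi(M)$.

The individual ingredients are old. Lemma \ref{product} is a coloured form of
Tamanoi's observation, and Lemma \ref{class} is a standard fact about
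transitive abelian groups. Reading off connected objects from a linear term is
the familiar replica trick. The closest earlier argument compares two separately
proved expansions, an exponential and a product, in order to relate subgroup
counts for a group $\Gamma$ and for $\Gamma\times\mathbb Z$; see \cite{St,T2}.
(We also recall this comparison from Q.~Yuan's blog \emph{Annoying Precision}.)
The simplification offered here is that the product expansion alone is enough.

\section{Formulae}

Put $[n]=\{1,\ldots,n\}$. The \emph{components} of a tuple
$\pi\in\Com(S_n,m)$ are the orbits on $[n]$ of the group that it generates,
and $\#(\pi)$ is their number. We call $\pi$ \emph{connected} if $\#(\pi)=1$.
The group $S_0$ is trivial, and $\Com(S_n,0)$ consists of the empty tuple,
whose components are single points. All series are formal.

\begin{theorem}[Bryan--Fulman]\label{main}
Let $M$ be a manifold with Euler characteristic $\chi$, and let $m\ge1$. Then
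\begin{align}
\sum_{n=0}^\infty\chi_m(M^n,S_n)u^n
&=\sum_{n=0}^\infty\frac{u^n}{n!}\sum_{\pi\in\Com(S_n,m)}\chi^{\#(\pi)}
\label{first}\\
&=\left(\sum_{n=0}^\infty|\Com(S_n,m)|\frac{u^n}{n!}\right)^{\chi}
\label{second}\\
&=\prod_{i_1,\ldots,i_{m-1}=1}^\infty
\left(1-u^{i_1\cdots i_{m-1}}\right)^{-\chi\,i_1^{m-2}i_2^{m-3}\cdots i_{m-2}}.
\label{third}
\end{align}
\end{theorem}

{\bf Remarks:} For $m=1$ the product is the single factor $(1-u)^{-\chi}$.
Equation \ref{second} will come from Lemma \ref{product}, and Equation
\ref{third} from Lemma \ref{product} and Theorem \ref{exponents}. Both are
proved with $\chi$ replaced by an indeterminate, so zero and negative Euler
characteristics are included.

Equation \ref{first} holds for the reason given in \cite{BF}. A point of $M^n$
is a function $[n]\to M$, and $\pi$ fixes it exactly when it is constant on
each component. The fixed set is therefore $M^{\#(\pi)}$, which has Euler
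characteristic $\chi^{\#(\pi)}$.

For $d\ge1$, let $c_m(d)$ be the number of connected tuples in $\Com(S_d,m)$ up
to simultaneous conjugation. Restricting any commuting $m$-tuple to a component
of size $d$, and numbering the points of that component, gives one of these
$c_m(d)$ classes. We call it the \emph{type} of the component.

\begin{lemma}\label{product}
For $m\ge1$ and an indeterminate $x$,
\begin{equation}\label{key}
\sum_{n=0}^\infty\frac{u^n}{n!}\sum_{\pi\in\Com(S_n,m)}x^{\#(\pi)}
=\prod_{d=1}^\infty(1-u^d)^{-x\,c_{m-1}(d)}.
\end{equation}
\end{lemma}

\begin{proof}
On each side the coefficient of $u^n$ is a polynomial in $x$, so we may assume
that $x$ is a positive integer. Let $Y_n$ be the set of pairs $(\rho,f)$, where
$\rho\in\Com(S_n,m-1)$ and $f:[n]\to[x]$ is a colouring that is constant on the
components of $\rho$. The group $S_n$ acts on $Y_n$ by relabelling:
$\sigma\cdot(\rho,f)=(\sigma\rho\sigma^{-1},f\circ\sigma^{-1})$.

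A permutation $\sigma$ fixes $(\rho,f)$ exactly when $\pi=(\rho,\sigma)$ is a
commuting $m$-tuple and $f$ is constant on the components of $\pi$. Each $\pi$
has $x^{\#(\pi)}$ such colourings. Burnside's lemma says that the number of
orbits is the average number of fixed points, so the coefficient of $u^n$ on
the left of Equation \ref{key} is $|Y_n/S_n|$.

Two elements of $Y_n$ differ by a relabelling exactly when they have equally
many components of each type and colour, since a relabelling can be assembled
one component at a time. Taking disjoint unions shows that all multiplicities
of total size $n$ occur. For components of size $d$ there are $x\,c_{m-1}(d)$
combinations of type and colour, and each contributes a factor
$1+u^d+u^{2d}+\cdots$ to $\sum_n|Y_n/S_n|u^n$. This is the right side.
\end{proof}

The right side of Equation \ref{key} is the $x$-th power of its value at $x=1$,
which proves Equation \ref{second}. To find the exponents we need one fact
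about centralizers.

\begin{lemma}\label{class}
The centralizer in $S_n$ of a connected tuple $\pi\in\Com(S_n,m)$ has order
$n$.
\end{lemma}

\begin{proof}
The centralizer contains the entries of $\pi$, so it is transitive on $[n]$.
If one of its elements fixes $1$, then that element fixes $g(1)$ for every $g$
in the group generated by $\pi$, and so it is the identity. A transitive group
with trivial point stabilizer has order $n$.
\end{proof}

\begin{theorem}\label{exponents}
For $m,n\ge1$,
\[
c_m(n)=\sum_{i_1\cdots i_m=n}i_1^{m-1}i_2^{m-2}\cdots i_{m-1}.
\]
\end{theorem}

\begin{proof}
Compare the coefficients of $xu^n$ in Equation \ref{key}. On the left only
connected tuples contribute. By Lemma \ref{class} there are $c_m(n)\,n!/n$ of
them, so the coefficient is $c_m(n)/n$. On the right,
$(1-v)^{-y}=1+y\sum_{k\ge1}v^k/k+O(y^2)$, so the coefficient is
$\sum_{dk=n}c_{m-1}(d)/k$. Hence
\begin{equation}\label{recurrence}
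c_m(n)=\sum_{d\mid n}d\,c_{m-1}(d).
\end{equation}
The empty tuple is connected only on a single point, so $c_0(1)=1$ and
$c_0(d)=0$ for $d>1$. Thus $c_1(n)=1$, as claimed. For $m\ge2$, insert the
formula for $c_{m-1}(d)$ in Equation \ref{recurrence} and put $i_m=n/d$. The
factor $d=i_1\cdots i_{m-1}$ raises the exponent of each of
$i_1,\ldots,i_{m-1}$ by one, which gives the formula for $c_m(n)$.
\end{proof}

Substituting these values of $c_{m-1}(d)$ in Equation \ref{key} and setting
$x=\chi$ gives Equation \ref{third}. This completes the proof of Theorem
\ref{main}.

\medskip
{\bf Remarks:} Neither of the following is needed above. First, $c_m(n)$ is also
the number of subgroups of index $n$ in $\mathbb Z^m$. The classical formula for
that number \cite[Chapter 15]{LS}, which is an input in \cite{W}, is here a
consequence.

Second, the same argument gives the stronger statement that carries the
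induction in \cite[Theorem 2]{BF}. Let $A$ be a finite abelian group. Replace
$S_n$ by $A\wr S_n$, the group of $A$-equivariant permutations of $A\times[n]$,
and $n!$ by $|A\wr S_n|$. Take the components of a tuple to be the orbits of
the group generated by the tuple and $A$. The proof of Lemma \ref{product} is
unchanged. The centralizer in Lemma \ref{class} now contains $A$ as well, and
has order $|A|n$. The right side of Equation \ref{recurrence} thus gains a
factor $|A|$, and each exponent in Equation \ref{third} gains a factor
$|A|^{m-1}$. The statement in \cite{BF} is the case where $A$ is cyclic and
$x=1$.

\begin{thebibliography}{99}

\bibitem{ABDV} A. Abdesselam, P. Brunialti, T. Doan and P. Velie, A bijection
for tuples of commuting permutations and a log-concavity conjecture,
\emph{Res. Number Theory} 10 (2024), article 45.

\bibitem{AS} M. Atiyah and G. Segal, On equivariant Euler characteristics,
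\emph{J. Geom. Phys.} 6 (1989), 671--677.

\bibitem{BF} J. Bryan and J. Fulman, Orbifold Euler characteristics and the
number of commuting $m$-tuples in the symmetric groups, \emph{Ann. Comb.} 2
(1998), 1--6; arXiv:math/9712248.

\bibitem{HH} F. Hirzebruch and T. H\"ofer, On the Euler number of an orbifold,
\emph{Math. Ann.} 286 (1990), 255--260.

\bibitem{LS} A. Lubotzky and D. Segal, \emph{Subgroup Growth}, Birkh\"auser,
2003.

\bibitem{Mac} I. G. Macdonald, The Poincar\'e polynomial of a symmetric
product, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 563--568.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Volume 2,
Cambridge University Press, 1999.

\bibitem{T1} H. Tamanoi, Generalized orbifold Euler characteristic of symmetric
products and equivariant Morava K-theory, \emph{Algebr. Geom. Topol.} 1 (2001),
115--141.

\bibitem{T2} H. Tamanoi, Generalized orbifold Euler characteristics of
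symmetric orbifolds and covering spaces, \emph{Algebr. Geom. Topol.} 3 (2003),
791--856.

\bibitem{W} T. White, Counting free abelian actions, arXiv:1304.2830 (2013).

\end{thebibliography}

\end{document}
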